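\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bpf}{\noindent{\sc Proof: }}
\newcommand{\epf}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Locally self-interacting walks with arbitrary growth exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider walks on $\Z$ whose drift is a linear combination of the local times of finitely many edges around the current position. Erschler, T\'oth and Werner asked whether such a walk can go to infinity deterministically at a rate other than $n$, $\sqrt n$ or $\log n$, and whether its asymptotic behaviour can fail to be almost sure. We answer both questions positively. Every regularly varying function with index in $(0,1)$ is, with positive probability, the growth rate of a left--right symmetric walk of this kind. Moreover, one and the same walk can be trapped with positive probability and have infinitely many growth exponents, each with positive probability. The proofs rest on a Ray--Knight representation of multitype populations with a general piecewise linear interaction.
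\end{abstract}

{\footnotesize\noindent{\sc Keywords}: self-interacting random walk, local time, Ray--Knight theorem, regular variation.\\
\emph{AMS subject classification.} (Primary) 60K35, 60J55 (Secondary) 60J80, 68Q04.\par}

\section*{Introduction}

Consider a nearest neighbour walk $(X_n)$ on $\Z$ started at $0$, and let $\ell_n(x)$ be the number of its crossings of the edge $\{x-1,x\}$ up to time $n$. Given real numbers $a_0,\dots,a_{L-1}$, which we call an \emph{interaction of range} $L$, the walk moves according to
\[
\P(X_{n+1}=X_n+1\mid X_0,\dots,X_n)=\frac{e^{D_n}}{e^{D_n}+e^{-D_n}},
\]
where
\[
D_n=\sum_{j=0}^{L-1}a_j\big[\ell_n(X_n-j)-\ell_n(X_n+1+j)\big].
\]
These are the left--right symmetric members of the family of locally self-interacting walks of Erschler, T\'oth and Werner \cite{ETW}. In the whole family, $D_n$ may be any finite linear combination of the local times around $X_n$ whose coefficients add up to zero.

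If $L=1$ and $a_0>0$, then $X$ is the true self-avoiding walk with bond repulsion. It moves on the scale $n^{2/3}$, see T\'oth \cite{T}, and its scaling limit is the true self-repelling motion of T\'oth and Werner \cite{TW}; see \cite{KMMP} for functional limit theorems. If $L=2$ the walk can be trapped in an arbitrarily long finite interval, see \cite{ETW2} and Kious \cite{K}. For certain asymmetric interactions it is shown in \cite{ETW} that $X_n\sim c\sqrt n$, or $X_n\sim c\log n$, with positive probability, and a ballistic example is described there without proof. Section 4 of \cite{ETW} then raises, among others, the following questions.
\begin{itemize}
\item[(Q1)] Can a walk of this family escape deterministically at a rate different from $cn$, $c\sqrt n$ and $c\log n$?
\item[(Q2)] Can the qualitative asymptotic behaviour of such a walk fail to be almost sure?
\item[(Q3)] Do larger finite ranges produce qualitatively new behaviours?
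\end{itemize}
To our knowledge these questions have remained open. We show that all three have a positive answer, already for symmetric interactions. The rates which we obtain are described by the following hypothesis.

\medskip
\noindent\textbf{Hypothesis A:} $g:(0,\infty)\to(0,\infty)$ is measurable and, for some $\alpha\in(0,1)$, $g(ts)/g(s)\to t^\alpha$ as $s\to\infty$, for all $t>0$.
\medskip

For each such $g$ we construct an interaction for which $\P(X_n/g(n)\to1)>0$. Thus $n^{1/3}$, $n^{0.99}$ and $n^{1/\pi}\log\log n$ are all possible. Note that if $X_n\sim g(n)$, then regular variation of $g$ is exactly the condition for $X_{\lfloor nt\rfloor}/g(n)$ to have a positive limit for all $t>0$, and the index must lie in $[0,1]$. So only the two extreme indices are left out. We also construct a single walk which is trapped with positive probability and which has, with positive probability, each rational growth exponent in $(0,\bar\alpha]$, where $\bar\alpha<1$ is arbitrary. Finally we give a walk which can escape with no growth exponent at all.

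As in \cite{ETW}, our statements concern events of positive probability. The ranges which we use are very large, the coefficients have both signs, and we make no claim about ballistic behaviour.

Our method is to read the local times as the successive generations of a population, ordered from left to right, in which each type feels only what lies on its left. Representing an ordered population with interaction by the local times of a self-interacting path is the technique of Le, Pardoux and Wakolbinger \cite{LPW} and of Ba and Pardoux \cite{BP}. There the interaction is written into the drift of the path. Here the drift has to be linear and translation invariant, and the nonlinearity comes from the fact that local times cannot be negative. As in \cite{ETW}, we compare the walk with a process in which certain jumps are forbidden. The population is a noisy recurrent neural network, carried by one scalar recursion. Related uses of a single neuron with memory are found in \cite{CTT} and, with time dependent weights, in \cite{SRVFY}. We make this network compute by means of two devices of Siegelmann and Sontag \cite{SS1,SS2}: the base four coding of words, and the storage of an infinite sequence in a real weight. Noise reduces bounded networks to finite automata, see \cite{MO}, so our population has to grow, and to control its own size by computation.

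Section 1 defines the population and proves its Ray--Knight representation. In section 2 we show that it can simulate a machine which decides when its size is doubled or halved. Section 3 programs that machine and contains the main results, Theorems \ref{th1} and \ref{th2}.

\section{A population model and its Ray--Knight representation}

\subsection{The model}

Let $\beta\ge2$ be an integer. For $t\in\R$, let $\nu_t$ be the law of a $\Z_+$--valued random variable $U_t$ such that
\begin{equation}\label{nu}
\P(U_t>u)=\prod_{v=0}^{u}\frac1{1+e^{v+\beta-t}},\qquad u\in\Z_+ .
\end{equation}
We put $\phi(t)=\E U_t-t^+$.

\begin{lemma}\label{noise}
\begin{itemize}
\item[i)] $\P(|U_t-t^+|>s)\le3e^{\beta-s}$ for all $t\in\R$, $s\ge0$.
\item[ii)] $\phi(t)\to0$ as $t\to-\infty$.
\item[iii)] There is $\mu\ge1$, depending only on $\beta$, such that $\phi(t)\to-\mu$ as $t\to+\infty$ along the integers.
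\end{itemize}
\end{lemma}
\bpf
The last factor in \eqref{nu} gives $\P(U_t>u)\le e^{t-\beta-u}$. This proves ii) and the bound $\P(U_t>t^++s)\le e^{-s}$. Also $\P(U_t=v)\le e^{v+\beta-t}$, and summing over $v<t-s$ completes the proof of i). For $u\in\Z$ and integer $t\to\infty$,
\[
\P(U_t-t+\beta>u)\to\prod_{v\le u}(1+e^v)^{-1}.
\]
The limit is the tail of an integer valued variable $U^*$ with $\E U^*\le\sum_{u\ge0}2^{-u-1}=1$. By i) the means converge, whence iii) with $\mu=\beta-\E U^*$.
\epf

Our population has $d\ge4$ types, and its interaction is given by real weights $w_{ij}$, $i\ne j$. Generation $k$ is a vector $Z_k=(Z_k^1,\dots,Z_k^d)\in\Z_+^d$, whose total size we denote by $|Z_k|$. The vector $Z_0$ is deterministic. In each generation $k\ge1$ the types are born in the order $1,\dots,d$. Conditionally upon all earlier births, $Z^i_k$ has the law $\nu_{t^i_k}$, where
\begin{equation}\label{input}
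t^i_k=\sum_{j<i}w_{ij}Z^j_k+\sum_{j>i}w_{ij}Z^j_{k-1}.
\end{equation}
We call $t^i_k$ the \emph{input} and $\xi^i_k=Z^i_k-(t^i_k)^+$ the \emph{noise} of type $i$. A positive weight stands for reproduction and a negative one for competition.

\subsection{The associated path}

Let $L=4^d$ and $x_i=4^{i-1}$, $1\le i\le d$. For $k\ge0$, the sites $kL,\dots,kL+L-1$ form \emph{block} $k$, and $kL+x_i$ is its \emph{station} of type $i$. No two stations are neighbours, and no multiple of $L$ is a station. To a sequence $z=(z_k)_{k\ge0}$ in $\Z_+^d$ we associate the function $u$ given by $u(kL+x_i)=z^i_k$, and $u(x)=0$ if $x$ is not a station.

We define a path $X^z$ as follows. Successively for $x=1,2,\dots$, it steps from $x-1$ to $x$ and then makes $u(x)$ round trips $x\to x-1\to x$. Its final local times are $\ell_\infty(x)=2u(x)+1$ for $x\ge1$, and it always stays within distance $1$ of its past maximum. If $T_x$ denotes the hitting time of $x$, then along $X^z$
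\begin{equation}\label{hit}
T_{kL}=kL+2\sum_{k'<k}|z_{k'}|.
\end{equation}

Let $W\ge2$. We shall need that four of the types are always large. Write $\underline z_k=\min\{z^i_{k-1},z^i_k:\ 1\le i\le4\}$.

\medskip
\noindent\textbf{Hypothesis B:} For all large $k$, $\underline z_k\ge2\log k$, and all coordinates of $z_{k-1}$ and $z_k$ are at most $W\underline z_k$.

\begin{theorem}\label{RK}
For any $d\ge4$ and $W\ge2$ there is an integer $\beta\ge2$ with the following property. For any weights $w_{ij}\in[-W,W]$ there is an interaction of range $L=4^d$ such that
\[
\P(X=X^z\text{ for some }z\in\mathcal B)>0
\]
whenever $\mathcal B$ is a measurable set of sequences satisfying Hypothesis B and $\P(Z\in\mathcal B)>0$ for some choice of $Z_0$. This interaction has $a_0=1/4$ and $a_1=-1/2$, and it is rational if the weights are.
\end{theorem}

We first establish an arithmetic lemma. We call $j\in\{1,\dots,L-1\}$ \emph{special} if $j=1$ or if $j\equiv x_i-x_{i'}$ modulo $L$ for some $i\ne i'$, and \emph{ordinary} otherwise.

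\begin{lemma}\label{digits}
The residues $x_i-x_{i'}$, $i\ne i'$, are distinct, and differ from $0$ and $1$. If $x\ge L$ is not a station, then there are at most three special $j$ such that $x-j$ is a station.
\end{lemma}
\bpf
Each residue modulo $4^d$ has exactly one expansion $\sum_ie_ix_i$ with digits $e_i\in\{-1,0,1,2\}$. This gives the first statement. Suppose that $j\ne1$ is special and that $x-j$ is a station of type $l$. Then $x\equiv x_l+x_i-x_{i'}$ with $i'\ne i$, and $i'\ne l$ because $x$ is not a station. So the expansion of $x$ has at most two positive digits, and the $l$--th digit is one of them. Since $l$ determines $j$, there are at most two such $j$.
\epf

We now define the interaction by $a_j=b_j/4$, where
\[
b_0=1,\qquad b_1=-2,\qquad b_j=-w_{ii'}\ \text{ if } j\equiv x_i-x_{i'},\ i\ne i',
\]
and $b_j=S$ for all ordinary $j$. The number $S$ is determined by the requirement $\sum_{j=0}^{L-1}b_j=2\beta$. We fix $\beta$, depending only on $d$ and $W$, so large that $S\ge4W^2+1$ for all weights in $[-W,W]$.

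Let $\Pi(z)$ be the product of the transition probabilities of all those steps of $X^z$ which start from a site $x\ge L$ that is not a station.

\begin{proposition}\label{density}
There is $c_0>0$, depending on $Z_0$, such that for every measurable set $\mathcal B$ of sequences with $z_0=Z_0$,
\[
\P(X=X^z\text{ for some }z\in\mathcal B)=c_0\,\E\big[{\bf1}_{\mathcal B}(Z)\Pi(Z)\big].
\]
\end{proposition}
\bpf
Suppose that $X^z$ is at the station $x=kL+x_i$, $k\ge1$, having made $v$ round trips from it. The edges on its right have not been crossed, the edge $\{x-1,x\}$ has been crossed $2v+1$ times, and the edges further left have their final local times. Among $x-L+1,\dots,x-1$ there is exactly one station of each type $i'\ne i$. It belongs to block $k$ if $i'<i$ and to block $k-1$ if $i'>i$. Hence
\[
2D_n=\beta+v+\sum_{j=1}^{L-1}b_ju(x-j)=\beta+v-t,
\]
where $t$ is given by \eqref{input} with $z$ in place of $Z$. A step to the left has probability $(1+e^{2D_n})^{-1}$. By \eqref{nu}, the probabilities of the steps of $X^z$ from $x$ therefore multiply to $\nu_t(z^i_k)$.

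The steps of $X^z$ before time $T_{(k+1)L}$ are exactly those which start from blocks $0,\dots,k$. So $X$ agrees with $X^z$ up to that time with probability
\[
c_0\,\P(Z_1=z_1,\dots,Z_k=z_k)\,\Pi_k(z),
\]
where $c_0$ is the contribution of block $0$, and $\Pi_k$ is the part of $\Pi$ coming from blocks $1,\dots,k$. If $\mathcal B$ is a cylinder set, we sum over $z_1,\dots,z_k$ and let $k\to\infty$. Both the events and $\Pi_k$ decrease, and we obtain the formula. It extends to all $\mathcal B$ since its two sides are finite measures.
\epf

\noindent{\sc Proof of Theorem \ref{RK}:}
It remains to show that $\Pi(z)>0$ under Hypothesis B. Let $k$ be large, and let $x$ be a site of block $k$ which is not a station. The path $X^z$ leaves $x$ exactly $u(x+1)+1$ times, always to the right, and at those times
\[
2D_n=\beta+\sum_{j=1}^{L-1}b_ju(x-j)-v,\qquad v=0,\dots,u(x+1).
\]
There is one station of each type among $x-L+1,\dots,x-1$, in block $k-1$ or $k$. By Lemma \ref{digits} at most three of them lie at a special distance from $x$, so one of the first four types lies at an ordinary distance. Consequently
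\[
2D_n\ge(S-3W^2-W)\underline z_k\ge\underline z_k .
\]
Block $k$ thus contributes at most $L(W\underline z_k+1)e^{-\underline z_k}$ to $-\log\Pi(z)$. This is summable, because $\underline z_k\ge2\log k$.
\epf

\subsection{Trapping}

The values of $a_0$ and $a_1$ allow the walk to be trapped. For $L=2$ this is a case of the main result of \cite{ETW2}. We give the short proof, to make clear that the other coefficients play no role.

\begin{proposition}\label{stuck}
If $a_0=1/4$ and $a_1=-1/2$, then with positive probability $X_n\in\{0,1,2\}$ for all $n$.
\end{proposition}
\bpf
As long as the walk has stayed in $\{0,1,2\}$, the values of $4D_n$ at the sites $0$, $1$, $2$ are respectively
\[
2\ell_n(2)-\ell_n(1),\qquad\ell_n(1)-\ell_n(2),\qquad\ell_n(2)-2\ell_n(1).
\]
Consider the auxiliary walk which follows the same rule at $1$ but is forced to step to $1$ from $0$ and $2$. At its successive visits to $1$, the difference $\ell_n(1)-\ell_n(2)$ is a birth and death chain on the odd integers, which steps in the direction of $0$ with probability at least $(1+e^{-1/2})^{-1}>1/2$. This chain is positive recurrent, so the difference is $o(n)$ and $\ell_n(1)\sim\ell_n(2)\sim n/2$ a.s. Under the true rule, a forced step at time $n$ has therefore probability $1-e^{-n/4+o(n)}$. The product of these probabilities is a.s.\ positive, and its expectation is the probability in the statement.
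\epf

\section{Computation by the population}

\subsection{Sweeping machines}

A \emph{sweeping machine} has states $1,\dots,\bar q$ and an alphabet $\Sigma=\{0,1\}^r$, whose coordinates we call \emph{tracks}. It has access to an infinite word $\omega$ over $\Sigma$, its \emph{advice}. A configuration $(q,v,v',\omega')$ consists of a state, two finite words and a suffix of $\omega$. Initially $v'$ is empty and $\omega'=\omega$. Each step emits a \emph{factor} $\lambda\in\{\frac12,1,2\}$, and is of one of two kinds.
\begin{itemize}
\item If $v$ is not empty, the machine \emph{reads}. It deletes the first letters $\sigma$ of $v$ and $\varsigma$ of $\omega'$, puts a letter $\sigma'$ in front of $v'$, and goes to a state $q'$. Here $(q',\sigma')$ is a function of the \emph{mode} $\tau=(q,\sigma,\varsigma)$, and $\lambda=1$.
\item If $v$ is empty, the machine \emph{turns}. It replaces $v$ either by $v'$ or by $v'$ preceded by the zero letter, empties $v'$, resets $\omega'$ to $\omega$, and goes to a state $q'$. This choice, $q'$ and $\lambda$ are functions of the mode $\tau=q$.
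\end{itemize}
In other words, a head sweeps back and forth over a finite tape, which can gain one cell at a turn. We denote by $N_k$ the length $|v|+|v'|$ of the tape before step $k$, and by $\lambda_k$ the factor emitted at step $k$.

Following \cite{SS2}, we code a finite or infinite word $v=v_1v_2\cdots$ by
\[
c(v)=\sum_i4^{-i}(2v_i+{\bf1})\in[0,1]^r,
\]
where ${\bf1}=(1,\dots,1)$, so that $c(\sigma v)=(c(v)+2\sigma+{\bf1})/4$. A coordinate of $c(v)$ is $0$ if $v$ is empty. Otherwise it lies in $[\frac14,\frac12]$ or in $[\frac34,1]$, according to the corresponding bit of $v_1$. Let
\[
{\bf c}_k=(q,c(v),c(v'),c(\omega'))\in[0,\bar q]^{1+3r}
\]
be the code of the configuration after $k$ steps. We shall use two facts.

First, the codes of mode $\tau$ lie in a box $\prod_j[l_{\tau j},u_{\tau j}]$, and the boxes of two distinct modes are at distance at least $1/4$ in some coordinate.

Second, a step of mode $\tau$ acts on codes by an affine map. We write it as ${\bf c}\mapsto\Lambda_\tau(1,{\bf c})$, with $\Lambda_\tau$ linear on $\R\times\R^{1+3r}$. For a reading mode, $\Lambda_\tau(0,\cdot)$ multiplies the four groups of coordinates by $0$, $4$, $\frac14$, $4$ respectively. For a turning mode, it puts the third group, multiplied by $1$ or $\frac14$, in place of the second, and sets the others to $0$. The advice enters these maps only through the vector $c(\omega)\in[0,1]^r$.

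\subsection{Simulation in the presence of noise}

In the next statement, $O(\cdot)$ and $o(1)$ denote deterministic bounds which depend only on the machine and on $\beta$, and $o(1)$ tends to $0$ as $N_k\to\infty$.

\begin{theorem}\label{sim}
For any sweeping machine there are integers $d$, $W$, $\Gamma$ and, for each advice $\omega$, weights $w_{ij}\in[-W,W]$, with the following property. Let $\beta\ge2$, and start the machine with a sufficiently long tape. One type is distinguished; denote its size by $A_k$, and let $A_0$ be any positive integer. Then the other coordinates of $Z_0$ can be chosen so that, on the event that
\begin{equation}\label{good}
A_{k-1}\ge8^{N_k}\quad\text{and}\quad\max_i|\xi^i_k|\le N_k^2
\end{equation}
for all $1\le k\le K$, we have for all $1\le k\le K$
\begin{align}
A_k&=\lambda_kA_{k-1}+O(N_k^2),\label{s1}\\
A_k&=A_{k-1}+\mu+\zeta_k+o(1)\qquad\text{if }\lambda_k=1,\label{s2}\\
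|Z_k|&=\Gamma A_k+O(N_k^2).\label{s3}
\end{align}
Here $(\zeta_k)$ are martingale differences, whose moments of each order are bounded uniformly in $k$ and $Z_0$. If \eqref{good} holds for all $k$ and $A_k/\log k\to\infty$, then $Z$ satisfies Hypothesis B. The weights are rational if $c(\omega)$ is.
\end{theorem}

\bpf
\emph{Step 1. The types.} Besides $A$ there are $1+3r$ types $Y=(Y^j)$, and we want $Y_k$ to be close to $A_k{\bf c}_k$. For each mode $\tau$, let $\lambda_\tau$ be its factor, and let
\[
\pi_\tau(A,Y)=\sum_j\Big[\big(Y^j-(u_{\tau j}+\tfrac1{16})A\big)^++\big((l_{\tau j}-\tfrac1{16})A-Y^j\big)^+\Big].
\]
If $\|Y-A{\bf c}\|_\infty\le A/16$ and ${\bf c}$ is a code of mode $\tau$, then
\begin{equation}\label{pen}
\pi_\tau(A,Y)=0,\qquad\pi_{\tau'}(A,Y)\ge A/8\quad\text{for }\tau'\ne\tau .
\end{equation}
Fix an integer $M\ge16$, independent of $\omega$, such that $2\|\Lambda_\tau(A,Y)\|_\infty\le(M/8-1)A$ for all $\tau$ whenever $\|Y\|_\infty\le(\bar q+1)A$. We list the types in their order of birth.
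\begin{enumerate}
\item Four types with input $A$. We call the first one $R$.
\item For each positive part appearing in each $\pi_\tau$, a type whose input is the linear form under that positive part. We write $P_\tau$ for the sum of the types which belong to $\tau$.
\item For each $\tau$ and $j$, a type $V^j_\tau$ with input $\lambda_\tau\Lambda_\tau(A,Y)_j-MP_\tau$.
\item For each $\tau$ with $\lambda_\tau\ne1$, a type $F_\tau$ with input $|\lambda_\tau-1|A-MP_\tau$.
\item A type $A'$ with input $4A-3R+\sum_{\tau:\lambda_\tau\ne1}\mathrm{sgn}(\lambda_\tau-1)F_\tau$.
\item The types $Y^j$, with inputs $\sum_\tau V^j_\tau$, and the type $A$, with input $A'$.
\item A last type, whose input is $\Gamma A$ minus the sum of all types in 1--6.
\end{enumerate}
In accordance with \eqref{input}, the letters $A$ and $Y$ in 1--5 refer to the previous generation, and all other letters to the current one. We take for $Y_0$ the integer part of $A_0{\bf c}_0$, and $0$ for the remaining coordinates of $Z_0$.

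\emph{Step 2. One generation.} Let $e_k=Y_k-A_k{\bf c}_k$. Suppose that \eqref{good} holds at step $k$ and that
\begin{equation}\label{close}
\|e_{k-1}\|_\infty\le A_{k-1}/16 .
\end{equation}
Write $N=N_k$, and let $\tau$ be the mode of step $k$. We have $R=A_{k-1}+O(N^2)$, and $P_{\tau'}=\pi_{\tau'}(A_{k-1},Y_{k-1})+O(N^2)$ for every $\tau'$. For $\tau'\ne\tau$ it follows from \eqref{pen} that the inputs of $V^j_{\tau'}$ and $F_{\tau'}$ are at most $-A_{k-1}+O(N^2)\le-A_{k-1}/2$. These types are then equal to their noises. On the other hand $P_\tau=O(N^2)$. We obtain \eqref{s1} and
\begin{equation}\label{Y}
Y^j_k=\big(\lambda_k\Lambda_\tau(A_{k-1},Y_{k-1})_j\big)^++O(N^2).
\end{equation}
In particular $A_k/A_{k-1}\in[\frac13,3]$. The types in 1--6 add up to at most $C_0A_{k-1}$, for an integer $C_0$ which depends only on the machine. We take $\Gamma=3C_0$. Then the input of the last type is nonnegative, which gives \eqref{s3}.

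Define
\[
\bar\xi_k=-3\xi^R_k+\xi^{A'}_k+\xi^A_k+\sum_{\tau':\lambda_{\tau'}\ne1}\mathrm{sgn}(\lambda_{\tau'}-1)\,\xi^{F_{\tau'}}_k ,
\]
and let $\zeta_k$ be the same expression with each $\xi^i_k$ replaced by $\xi^i_k-\phi(t^i_k)$. The $\zeta_k$ are defined on the whole probability space, and they are martingale differences with bounded moments by Lemma \ref{noise} i). In the above situation, if $\lambda_k=1$, we have exactly $A_k-A_{k-1}=\bar\xi_k$. The inputs of $R$, $A'$ and $A$ are then integers larger than $A_{k-1}/2$, and those of all the $F_{\tau'}$ are at most $-A_{k-1}/2$. By Lemma \ref{noise} ii) and iii),
\[
\bar\xi_k-\zeta_k=3\mu-\mu-\mu+o(1),
\]
which is \eqref{s2}.

\emph{Step 3. The errors.} We prove \eqref{close} by induction on $k$. By linearity,
\[
\Lambda_\tau(A_{k-1},Y_{k-1})=A_{k-1}{\bf c}_k+\Lambda_\tau(0,e_{k-1}).
\]
Since ${\bf c}_k$ is nonnegative and bounded, \eqref{s1} and \eqref{Y} yield, for a constant $C\ge1$,
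\[
|e_k^j|\le\lambda_k|\Lambda_\tau(0,e_{k-1})_j|+CN_k^2 .
\]
Recall that $\|e_0\|_\infty\le1$ and that $N_k$ is nondecreasing. The errors in the third group of coordinates are divided by $4$ at a reading step and erased at a turn, so they never exceed $2CN_k^2$. Hence all errors are at most $5CN_k^2$ just after a turn, and at most $6C4^iN_k^2$ after $i$ further reading steps. A sweep contains as many reading steps as the tape has cells. Therefore
\[
\|e_k\|_\infty\le6C\,4^{N_{k+1}}N_{k+1}^2\le8^{N_{k+1}}/16
\]
if the initial tape is long enough. Together with \eqref{good} at step $k+1$, this gives \eqref{close} at step $k+1$.

\emph{Step 4. Hypothesis B.} The first four types of generation $k$ equal $A_{k-1}+O(N_k^2)$, so $\underline Z_k\ge A_{k-1}/6$ for $k\ge2$. By \eqref{s3}, all coordinates of $Z_{k-1}$ and $Z_k$ are at most $6\Gamma A_{k-1}$. It suffices to take $W\ge36\Gamma$, and larger than the absolute values of all the weights. This can be done uniformly in $\omega$.
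\epf

\section{Growth of the walk as $n\to\infty$}

The aim of this section is to prove the two following statements, which answer (Q1) and (Q2).

\begin{theorem}\label{th1}
For every $\bar\alpha\in(0,1)$ there is $L$ with the following property. If $g$ satisfies Hypothesis A with index $\alpha\le\bar\alpha$, then there is an interaction of range $L$ such that
\[
\P\Big(\lim_{n\to\infty}\frac{X_n}{g(n)}=1\Big)>0 .
\]
\end{theorem}

\begin{theorem}\label{th2}
For every $\bar\alpha\in(0,1)$ there is one interaction, of finite range and with rational coefficients, such that
\begin{itemize}
\item[i)] with positive probability the walk visits only three sites;
\item[ii)] for every rational $\alpha\in(0,\bar\alpha]$ there is a constant $c_\alpha\in(0,\infty)$ such that $\P(X_n/n^\alpha\to c_\alpha)>0$.
\end{itemize}
\end{theorem}

We shall deduce both from one proposition. Let $\theta_j,\chi_j,\chi^+_j,\chi^-_j$, $j\ge0$, be four sequences of zeros and ones, which we call the \emph{data}. Put $s_0=0$, $\delta_0=1$ and
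\[
s_{j+1}=s_j+(\chi^+_j-\chi^-_j)\delta_j,\qquad\delta_{j+1}=2^{-\chi_j}\delta_j .
\]
For a rational $\kappa\ge0$ and $k\ge1$, define
\[
\gamma=\kappa+\sum_{j\ge0}\theta_j2^{-j-1},\qquad h(k)=k^\gamma\,2^{s_{\lfloor\log_2k\rfloor}},\qquad H(k)=\sum_{k'=1}^kh(k').
\]
Note that $h$ varies by a bounded factor on each interval $[k,2k]$. We fix $\varepsilon>0$.

\medskip
\noindent\textbf{Hypothesis C:} $h(k)\ge k^\varepsilon$ for all large $k$.

\begin{proposition}\label{main}
There are $L$ and $c_*>0$, depending only on $\varepsilon$, such that the following holds. For any data there is an interaction of range $L$, with $a_0=1/4$ and $a_1=-1/2$, such that for every rational $\kappa\ge0$ for which Hypothesis C holds,
\[
\P\Big(T_{kL}\sim c_*H(k),\ \text{ and }\ X_n\ge\max_{n'\le n}X_{n'}-1\text{ for all }n\Big)>0 .
\]
If all the data are zero, the interaction is rational.
\end{proposition}

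\subsection{The program}

Fix an integer $p\ge1$ with $(p+3)\varepsilon\ge5$. A \emph{pass} of a machine consists of a sweep from left to right and a sweep back, each followed by a turn. On a tape of length $N$ it takes $2N+2$ steps. In one pass a machine can do the following simultaneously, on separate tracks:
\begin{itemize}
\item copy given tracks of the first $N$ letters of the advice onto the tape;
\item increase or decrease by one, and test, finitely many counters written in a fixed base with one digit per cell;
\item perform one step of a fixed Turing machine which works on the $N$ cells, the position of its head being marked on a track.
\end{itemize}
Each of these needs only a bounded memory to be carried from one cell to the next. We write the data into the advice, $p+4$ consecutive terms of each sequence per letter, and leave its other tracks equal to zero. We write $\kappa$ on the initial tape.

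Our machine runs through \emph{stages} $N=N_*,N_*+1,\dots$. In stage $N$ the tape has length $N$. The stage consists of $2^{pN}$ \emph{rounds}, numbered from $0$, and each round of $8^N$ passes. Rounds and passes are counted in bases $2^p$ and $8$, and when both counters overflow, the last turn adds a cell. A round of stage $N$ thus has $\Delta_N=(2N+2)8^N$ steps. Let
\[
k(N,j)=\sum_{1\le N'<N}2^{pN'}\Delta_{N'}+j\Delta_N .
\]
Round $j$ of stage $N$ begins after $k(N,j)-k(N_*,0)$ steps. For large $N$,
\begin{equation}\label{size}
2^{(p+3)(N-1)}\le k(N,j)\le2^{(p+4)N},\qquad\Delta_N/k(N,j)=O(2^{-pN}).
\end{equation}
Under Hypothesis C we have therefore $h(k(N,j))\ge2^{5(N-1)}$, so that
\begin{equation}\label{dom}
\Delta_N=o\big(h(k(N,j))\big).
\end{equation}

In the first half of each round the machine computes integers $m\ge0$ and $m'\in[N,2N]$ such that
\begin{equation}\label{float}
(2N+2)\,m'\,2^m=(1+O(1/N))\,h(k(N,j)).
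\end{equation}
Note that $m=O(N)$. Let us check that there is enough space and time. By \eqref{size}, the first $N$ letters of the advice determine $s_{\lfloor\log_2k(N,j)\rfloor}$. This dyadic number and the integer $k(N,j)$ are computed exactly by schoolbook arithmetic, using $C_pN$ bits, where $C_p$ depends only on $p$. What remains is to evaluate $\log_2h(k(N,j))$ to within $N^{-2}$, to exponentiate its fractional part to the same accuracy, and to divide the mantissa by $2N+2$. This involves only numbers with $O(\log N)$ digits, and uses less than $N$ bits once $N$ is large in terms of $\kappa$. The computation therefore fits on a number of tracks which depends only on $p$. It takes a number of passes polynomial in $N$, which is less than $8^N/2$ if $N_*$ is large.

At the middle of the round the machine starts a \emph{burst} of $2m+m'+1$ passes, which it times with counters. At the ends of these passes it emits
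\[
m\text{ times the factor }2,\quad\text{then }m'\text{ times }1,\quad\text{then }m+1\text{ times }\tfrac12 .
\]
All other factors are $1$. After the burst it clears its working tracks and waits for the end of the round.

This machine depends only on $p$. Theorem \ref{sim} gives $d$, $W$, $\Gamma$ and the weights. Theorem \ref{RK} then gives $L$, $\beta$ and the interaction, and Lemma \ref{noise} gives $\mu$. The numbers $L$, $\Gamma$, $\mu$ depend only on $\varepsilon$. The interaction depends on the data, but not on $\kappa$ or $N_*$, which affect only $Z_0$. For zero data $c(\omega)=\frac13{\bf1}$, so the interaction is rational.

\subsection{The size of the population}

We fix the data and $\kappa$, satisfying Hypothesis C, and take $A_0=\lceil\mu\Delta_{N_*}\rceil$. Let $\Omega_*$ be the event that, in every round of every stage $N\ge N_*$, all noises are at most $N^2$ in absolute value, and
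\[
\Big|\sum_{k\in J}\zeta_k\Big|\le\Delta_N/N\quad\text{for every interval $J$ of steps of the round.}
\]

\begin{lemma}\label{prob}
$\P(\Omega_*)\to1$ as $N_*\to\infty$.
\end{lemma}
\bpf
The rounds are deterministic intervals of steps. In a given round of stage $N$, the first condition fails with probability at most $3d\Delta_Ne^{\beta-N^2}$, by Lemma \ref{noise} i). By the Burkholder--Davis--Gundy inequality for the moment of order $2p$, the second fails with probability at most $C(N^2/\Delta_N)^p$. Both bounds are summable in $N$ after multiplication by $2^{pN}$.
\epf

\begin{lemma}\label{mass}
If $N_*$ is large enough, then on $\Omega_*$ condition \eqref{good} holds for all $k$, and
\[
\sum_{k'\le k}A_{k'}\sim2\mu H(k)\qquad\text{as }k\to\infty .
\]
\end{lemma}
\bpf
The error terms below are uniform over $\Omega_*$, over the rounds of stage $N$, and in $N_*$. We show by induction that each round of stage $N$ begins with $A=a\mu\Delta_N$ for some $a\in[\frac1{20},2]$, and that \eqref{good} has held until then. This is true for the first round.

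Consider such a round. As long as \eqref{good} holds, Theorem \ref{sim} describes the value of $A$ after $i$ steps of the round, as follows. In the first half, by \eqref{s2},
\[
A=a\mu\Delta_N+\mu i+o(\Delta_N).
\]
So the burst starts from the value $B=(a+\frac12+o(1))\mu\Delta_N$. It lasts $O(N^2)$ steps. If $\rho$ is the product of the factors emitted so far in the burst, then $\rho\ge\frac12$, and by \eqref{s1} the ratio $A/\rho$ changes by $O(N^2)$ at each step. Hence during the burst
\begin{equation}\label{burst}
A=\rho\,\big(B+O(N^4)\big).
\end{equation}
After the burst, by \eqref{s2} again,
\[
A=B/2+\mu(i-\Delta_N/2)+o(\Delta_N).
\]
For $N_*$ large, all three expressions are at least $\mu\Delta_N/21\ge8^N$. So \eqref{good} passes from each step to the next throughout the round. The round ends with
\begin{equation}\label{rec}
A=\big(\tfrac a2+\tfrac34+o(1)\big)\mu\Delta_N\in\big[\tfrac7{10}\mu\Delta_N,\ 2\mu\Delta_N\big].
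\end{equation}
Since $\Delta_N\le\Delta_{N+1}\le9\Delta_N$, the next round satisfies the induction hypothesis, whether or not it opens a new stage.

Iterating \eqref{rec}, we find $|a-\frac32|\le2^{1-j}+o(1)$ in round $j$. Therefore $B=(2+o(1))\mu\Delta_N$ if $j\ge N$, while $B=O(\Delta_N)$ in every round.

By \eqref{float}, the sum of $\rho$ over the steps of the burst is
\[
(2N+2)2^m(m'+O(1))=(1+o(1))\,h(k(N,j)).
\]
Outside the burst $A=O(\Delta_N)$. From \eqref{burst} and \eqref{dom} we deduce that the sum of $A$ over round $j$ of stage $N$ is
\[
\big(B/\Delta_N+o(1)\big)\,\Delta_N\,h(k(N,j)).
\]
Let $I=(k(N,j),k(N,j)+\Delta_N]$. The last quantity is always $O(\sum_{k\in I}h(k))$. It equals $(2\mu+o(1))\sum_{k\in I}h(k)$, unless $j<N$ or $I$ contains a power of $2$. By \eqref{size}, the exceptional intervals $I$ cover a proportion of $[k,2k]$ which tends to $0$ as $k\to\infty$, and so does any single interval $I$. Since $h$ varies by a bounded factor on $[k,2k]$, neither the exceptional rounds, nor an unfinished round, nor the shift of time by $k(N_*,0)$ affects the equivalent of the sum.
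\epf

\noindent{\sc Proof of Proposition \ref{main}:}
Take $N_*$ so large that $\P(\Omega_*)>0$ and Lemma \ref{mass} applies. On $\Omega_*$ we have $A_{k-1}\ge8^{N_k}$, and $\log k=O(N_k)$ by \eqref{size}. So $Z$ satisfies Hypothesis B, and by \eqref{s3}
\[
\sum_{k'<k}|Z_{k'}|\sim2\Gamma\mu H(k).
\]
By Theorem \ref{RK}, with positive probability $X=X^z$ for a sequence $z$ with this property. Since $k=o(H(k))$, \eqref{hit} gives the result with $c_*=4\Gamma\mu$.
\epf

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

We use three classical facts, see Theorem 1.2.1, Proposition 1.5.8 and Theorem 1.5.12 in \cite{BGT}. If $f$ is slowly varying, then $f(ts)/f(s)\to1$ as $s\to\infty$, uniformly for $t$ in compact subsets of $(0,\infty)$. For such an $f$ and $\gamma>-1$, we have $\sum_{k'\le k}(k')^\gamma f(k')\sim k^{1+\gamma}f(k)/(1+\gamma)$. If $g$ is regularly varying with index $\alpha>0$, then there is $G$, regularly varying with index $1/\alpha$, such that $g(G(x))\sim x$.

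\begin{lemma}\label{code}
For any positive slowly varying function $f$, the sequences $\chi,\chi^+,\chi^-$ can be chosen so that $2^{s_{\lfloor\log_2k\rfloor}}\sim f(k)$.
\end{lemma}
\bpf
Let $f_j=\log_2f(2^j)$, so that $f_{j+1}-f_j\to0$. Take $\chi_j=1$ for infinitely many $j$, but so rarely that $\sum_j\delta_j=\infty$ and $|f_{j+1}-f_j|\le\delta_j/2$ for all large $j$. Choose $\chi^\pm_j$ so that $s_{j+1}=s_j+\delta_j$ if $s_j\le f_j$, and $s_{j+1}=s_j-\delta_j$ otherwise. Then for large $j$
\[
|s_{j+1}-f_{j+1}|\le\max\big(|s_j-f_j|-\delta_j/2,\ 3\delta_j/2\big).
\]
For any large $J$, it follows that $|s_j-f_j|\le3\delta_J/2$ from some index on. Since $\delta_J\to0$, we have $s_j-f_j\to0$, and we conclude by uniform convergence.
\epf

\noindent{\sc Proof of Theorem \ref{th1}:}
Choose $0<\varepsilon<1/\bar\alpha-1$, and let $L$ and $c_*$ be given by Proposition \ref{main}. Let $G$ be as above, and put
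\[
\gamma=\frac1\alpha-1>\varepsilon,\qquad f(k)=\frac{(1+\gamma)\,G(kL)}{c_*\,k^{1+\gamma}} .
\]
The function $f$ is slowly varying. We take $\kappa=\lfloor\gamma\rfloor$, the binary digits of $\gamma-\kappa$ for $\theta$, and the other data from Lemma \ref{code}. Then $h(k)\sim k^\gamma f(k)$, Hypothesis C holds, and $c_*H(k)\sim G(kL)$.

On the event of Proposition \ref{main} we have $T_{kL}\sim G(kL)$, hence $T_x\sim G(x)$ by monotonicity. If $T_x\le n<T_{x+1}$, then $X_n\in\{x-1,x\}$ and $n\sim G(x)$. Consequently $g(n)\sim g(G(x))\sim x\sim X_n$.
\epf

\noindent{\sc Proof of Theorem \ref{th2}:}
Take the same $\varepsilon$, and the interaction which corresponds to zero data. Statement i) is Proposition \ref{stuck}. For a rational $\alpha\in(0,\bar\alpha]$, let $\kappa=1/\alpha-1$. Then $h(k)=k^\kappa$ satisfies Hypothesis C, and $H(k)\sim\alpha k^{1/\alpha}$. As above, Proposition \ref{main} gives ii) with $c_\alpha=L(c_*\alpha)^{-\alpha}$.
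\epf

Proposition \ref{main} provides one more answer to (Q3).

\begin{corollary}
There is an interaction of finite range such that, with positive probability, $X_n\to+\infty$ and
\[
\liminf_{n\to\infty}\frac{\log X_n}{\log n}=\frac14,\qquad\limsup_{n\to\infty}\frac{\log X_n}{\log n}=\frac12 .
\]
\end{corollary}
\bpf
Take $\varepsilon=1$, $\kappa=2$ and $\theta_j=\chi_j=0$. Let $\chi^+_j-\chi^-_j$ equal $1$ and $-1$ on alternating runs, whose lengths grow so fast that $s_j/j$ has lower limit $-1$ and upper limit $1$. Then $h(k)\ge k$ and $h(2k)\ge2h(k)$, so $H(k)$ is of the order of $kh(k)$. Hence $\log H(k)/\log k$ has lower limit $2$ and upper limit $4$. On the event of Proposition \ref{main} the same is true of $\log T_x/\log x$, and $T_{x+1}\sim T_x$. The result follows.
\epf

\end{document}
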